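\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CC}{\mathcal{CC}}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A Short Proof of the Asymptotic Bounds for\\ Clique Covers and Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s conjectured that the edges of every $n$-vertex graph can be partitioned into cliques of total cost at most $\lfloor n^2/4\rfloor$, where a clique on $i$ vertices costs $i-1$. Dau, Milenkovic, and Puleo conjectured that no $n$-vertex graph needs more cliques to cover its $t$-cliques than the $t$-partite Tur\'an graph does. Balogh, He, Krueger, Nguyen, and Wigal proved both conjectures fractionally and asymptotically, the latter by means of the Regularity Lemma. We give a short, self-contained proof of these theorems. Regularity is replaced by an average over induced subgraphs of bounded order, the fractional solutions are explicit, and the rounding needs only a second moment calculation.
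\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an integer $t\ge2$. We identify a clique with its vertex set, and call it a \emph{$t$-clique} if it has $t$ vertices. A family of cliques of a graph $G$ is a \emph{$t$-clique cover} if each $t$-clique of $G$ lies in at least one member, and a \emph{$t$-clique decomposition} if each lies in exactly one. Members with fewer than $t$ vertices are useless, and we exclude them. A \emph{cost vector} $\bc=(c_i)_{i\ge t}$ charges a real number $c_i\ge0$ for each member with $i$ vertices. We write $\CC_t(G,\bc)$ and $\CD_t(G,\bc)$ for the least total cost of a cover and of a decomposition, and omit $\bc$ when every $c_i$ is $1$.

Let $\pi_t(n)$ be the largest product of $t$ nonnegative integers with sum $n$. Thus $\pi_2(n)=\lfloor n^2/4\rfloor$ and $\pi_t(n)=(1-o(1))(n/t)^t$. The balanced complete $t$-partite graph $T_{n,t}$ has $\pi_t(n)$ cliques of order $t$ and none larger, so $\CC_t(T_{n,t})=\pi_t(n)$.

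Erd\H{o}s, Goodman, and P\'osa~\cite{EGP} proved that $\CD_2(G)\le\lfloor n^2/4\rfloor$ for every $n$-vertex graph $G$. Gy\H{o}ri and Kostochka~\cite{GyKo}, Kahn~\cite{Kahn81}, and Chung~\cite{Chung} showed that the bound survives when the costs are raised to $c_i=i/2$. Erd\H{o}s proposed raising them further (see~\cite{BHKNW} for the history).

\begin{conjecture}[Erd\H{o}s]\label{conj:erdos}
With $c_i=i-1$, every $n$-vertex graph $G$ has $\CD_2(G,\bc)\le\lfloor n^2/4\rfloor$.
\end{conjecture}

A second line of work keeps unit costs and increases $t$.

\begin{conjecture}[Dau, Milenkovic, and Puleo~\cite{DMP}]\label{conj:DMP}
For $n\ge t$, the graph $T_{n,t}$ is the unique $n$-vertex graph maximizing $\CC_t$.
\end{conjecture}

Gy\H{o}ri and Keszegh~\cite{GyKe} proved Conjecture~\ref{conj:erdos} for $K_4$-free graphs. Conjecture~\ref{conj:DMP} holds for $t=2$~\cite{EGP}, $t=3$~\cite{DMP}, and $t=4$~\cite{CHX}. Balogh, He, Krueger, Nguyen, and Wigal established both conjectures asymptotically.

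\begin{theorem}[{\cite[Theorem 1.4]{BHKNW}}]\label{thm:decomp}
With $c_i=i-1$, every $n$-vertex graph $G$ satisfies
\[ \CD_2(G,\bc)\le(1+o(1))\,n^2/4. \]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{BHKNW}}]\label{thm:cover}
Fix $t\ge2$. Every $n$-vertex graph $G$ satisfies
\[ \CC_t(G)\le(1+o(1))\,\CC_t(T_{n,t}). \]
\end{theorem}

Their proof first solves the fractional problems, by Zykov symmetrization and an analysis of linear programs on complete multipartite graphs. Most of the work lies in returning to integer solutions. That step uses the Regularity Lemma, a rooted counting lemma, a random splitting of the $t$-cliques controlled by the Chernoff and McDiarmid inequalities, and the Frankl--R\"odl--Pippenger theorem. Zhang~\cite{Zhang} has since proved both conjectures exactly for large $n$, by stability arguments that draw on the results of~\cite{BHKNW}, the removal lemma, and Kahn's list edge-coloring theorem.

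Here we prove Theorems~\ref{thm:decomp} and~\ref{thm:cover} from first principles. We use none of the theorems just listed, nor linear programming duality. We do not reprove Zhang's exact results, or the separate results of~\cite[Section 5]{BHKNW} on integrality gaps.

\subsection{Proof framework}

Let $\K(G)$ be the set of cliques of $G$ with at least $t$ vertices, and $\K_t(G)$ the set of those with exactly $t$. A function $f:\K(G)\to\R_{\ge0}$ is a \emph{fractional cover} if $\sum_{K\supseteq T}f(K)\ge1$ for all $T\in\K_t(G)$, and a \emph{fractional decomposition} if equality always holds. Its cost is $\norm{f}_\bc=\sum_K c_{|K|}f(K)$. The least possible costs are denoted by $\CC^*_t(G,\bc)$ and $\CD^*_t(G,\bc)$.

The first of our two steps is a direct proof of the fractional bounds of~\cite{BHKNW}.

\begin{theorem}\label{thm:frac}
Let $c_i=i-t+1$, and let $G$ have $n$ vertices. Then $\CC^*_t(G,\bc)\le\pi_t(n)$. If $t=2$, then also $\CD^*_2(G,\bc)\le\pi_2(n)$.
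\end{theorem}

A fractional solution is easy to round if its cliques have bounded order and any two $t$-cliques share little weight. An optimal solution for $G$ need have neither property. However, Theorem~\ref{thm:frac} applies equally to every $m$-vertex induced subgraph of $G$, and for fixed $m$ the average of these small solutions has both properties automatically. This is why regularity is not needed, and it gives our second step.

\begin{theorem}\label{thm:round}
For all $m\ge t\ge2$ and $\ep\in(0,1)$ there is an $n_0$ with the following property. Let $\bc$ be any cost vector, let $G$ have $n\ge n_0$ vertices, and let $S$ be a uniformly random $m$-subset of $V(G)$. Then
\[
\frac{\CD_t(G,\bc)}{\binom nt}\le\frac{\E\big[\CD^*_t(G[S],\bc)\big]}{\binom mt}+\ep c_t,
\]
and the same holds with $\CC$ in place of $\CD$ on both sides.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:decomp} and~\ref{thm:cover}]
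Let $c_i=i-t+1$, so that $c_t=1$ and $\CC_t(G)\le\CC_t(G,\bc)$. Given $\ep\in(0,1)$, fix $m$ so large that $\pi_t(m)/\binom mt\le t!/t^t+\ep$. Apply Theorem~\ref{thm:round} to $G$ and Theorem~\ref{thm:frac} to each $G[S]$. For $n\ge n_0$ we get
\[
\CC_t(G,\bc)\le\Big(\frac{t!}{t^t}+2\ep\Big)\binom nt\le\Big(\frac nt\Big)^t+\ep n^t,
\]
and for $t=2$ we get the same bound on $\CD_2(G,\bc)$.
\end{proof}

We prove Theorem~\ref{thm:frac} in Section~\ref{sec:frac} and Theorem~\ref{thm:round} in Section~\ref{sec:round}. The ideas taken from earlier work are credited where they are used.

\section{Shifting weights: proof of Theorem~\ref{thm:frac}}\label{sec:frac}

As in~\cite{BHKNW}, we use Zykov symmetrization~\cite{Zykov}, but we keep the graph fixed and move vertex weights, in the manner of Motzkin and Straus~\cite{MS}. For $t=2$, Zhang~\cite[Section 2]{Zhang} does this in the dual program and finishes with Edmonds' forest polytope theorem. We stay in the primal and finish with a random subset. For $t\ge3$ we finish with the nested cliques of~\cite[Lemma 3.2]{BHKNW}.

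For vertex weights $x=(x_v)$ and a set $T$ of vertices, write $x^T=\prod_{v\in T}x_v$. Theorem~\ref{thm:frac} is the case of the following lemma in which every weight is $1$.

\begin{lemma}\label{lem:weights}
Let $c_i=i-t+1$, and give the vertices of a graph $G$ nonnegative integer weights $x_v$ with sum $n$. Then there is an $f:\K(G)\to\R_{\ge0}$ with $\norm f_\bc\le\pi_t(n)$ such that
\begin{equation}\label{eq:demand}
\sum_{K\supseteq T}f(K)\ge x^T\qquad\text{for all }T\in\K_t(G),
\end{equation}
with equality throughout if $t=2$.
\end{lemma}

\begin{proof}
We use induction on the size of the support of $x$. Suppose that the support contains two nonadjacent vertices $u$ and $v$. Obtain $y$ from $x$ by moving all the weight of $v$ to $u$, and obtain $z$ from $x$ by moving all the weight of $u$ to $v$. Put $\lambda=x_u/(x_u+x_v)$. No clique contains both $u$ and $v$, so
\[ x^T=\lambda y^T+(1-\lambda)z^T\qquad\text{for all }T\in\K_t(G). \]
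Induction provides functions $f_y$ and $f_z$ for $y$ and $z$, and $f=\lambda f_y+(1-\lambda)f_z$ is as required.

We may therefore assume that the support is a clique, labeled $[k]=\{1,\dots,k\}$ so that $x_1\ge\dots\ge x_k$. If $k<t$, take $f=0$. Otherwise we put weight only on subsets of $[k]$, so both sides of~\eqref{eq:demand} vanish unless $T\subseteq[k]$.

\smallskip
\emph{Case $t=2$.} Form a random set $I\subseteq[k]$ by including each $i$ independently with probability $x_i/x_1$, and let $f(K)=x_1^2\,\pr(I=K)$. An edge $ij$ receives total weight $x_1^2\,\pr(i,j\in I)=x_ix_j$. The set $I$ always contains $1$, so it is never empty, and
\[
\norm f_\bc=x_1^2\,\E\big[|I|-1\big]=x_1^2\Big(\frac n{x_1}-1\Big)=x_1(n-x_1)\le\pi_2(n).
\]

\emph{Case $t\ge3$.} Let $P=x_1\cdots x_{t-1}$. For each $s=1,\dots,x_t$, add weight $P$ to the clique $L_s=\{i:x_i\ge s\}$, which contains $[t]$. A $t$-set $T\subseteq[k]$ with largest element $j$ lies in exactly $x_j$ of the sets $L_s$, so it receives weight $Px_j\ge x^T$. The cost of $L_s$ is the number of $i\ge t$ with $x_i\ge s$. Summing over $s$ gives
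\[
\norm f_\bc=x_1\cdots x_{t-1}\,(x_t+\dots+x_k)\le\pi_t(n).\qedhere
\]
\end{proof}

\section{Averaging and rounding: proof of Theorem~\ref{thm:round}}\label{sec:round}

\subsection{A rounding lemma}

The next lemma is a form of Kahn's fractional version~\cite{Kahn96} of the theorem of Frankl and R\"odl~\cite{FR} and Pippenger, and we give a complete proof. The process is R\"odl's nibble~\cite{Rodl}. Its analysis rests on the near independence of the survival of boundedly many vertices, an idea found in~\cite{PS,Spencer}. We fix all selection probabilities in advance and track only this one property, so we never have to condition on a round going well.

\begin{lemma}\label{lem:nibble}
For every integer $r\ge1$ and every $\ep\in(0,1)$ there is a $\delta>0$ with the following property. Let $\cH$ be a hypergraph on a finite set $V$ whose edges have between $1$ and $r$ vertices, and let $w:\cH\to\R_{\ge0}$ satisfy
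\begin{equation}\label{eq:hyp}
\sum_{e\ni v}w(e)=1\quad\text{for all }v\in V,\qquad
\sum_{e\ni u,v}w(e)\le\delta\quad\text{for all distinct }u,v\in V.
\end{equation}
Then there is a random matching $M\subseteq\cH$ such that $\pr(e\in M)\le(1+\ep)w(e)$ for every edge $e$, and the expected number of vertices not covered by $M$ is at most $\ep|V|$.
\end{lemma}

\begin{proof}
Put $\eta=\ep/(6r)$ and $p_j=\exp(-\eta j)$, and fix $J$ with $p_J\le\eta$. Start with $U_0=V$. In round $j=0,\dots,J-1$, \emph{select} each edge $e\subseteq U_j$ independently with probability
\[ 1-\exp\big(-\eta\,w(e)\,p_j^{1-|e|}\big), \]
and obtain $U_{j+1}$ from $U_j$ by deleting the vertices of all selected edges. Edges selected in the same round may overlap.

We claim that for every $0\le j\le J$ and every $a\ge1$,
\begin{equation}\label{eq:indep}
\pr(A\subseteq U_j)=p_j^{\,a}+o(1)\qquad\text{for all }A\subseteq V\text{ with }|A|=a.
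\end{equation}
In this proof, $o(\cdot)$ and $O(\cdot)$ refer to $\delta\to0$. The implied bounds depend on $r,\eta,j,a$, but not on $\cH$, $w$, or $A$.

We prove~\eqref{eq:indep} by induction on $j$, for all $a$ at once. It is trivial for $j=0$. Assume it for some $j<J$, and fix a set $A$ of size $a$. Write $p=p_j$, let $X_B$ be the indicator of the event $B\subseteq U_j$, and let $\cH_A$ be the set of edges meeting $A$. By the selection rule,
\begin{equation}\label{eq:step}
\pr(A\subseteq U_{j+1})=\E\big[X_A\exp(-\eta Z)\big],\qquad\text{where }Z=\sum_{e\in\cH_A}w(e)\,p^{1-|e|}X_e .
\end{equation}

By~\eqref{eq:hyp}, we have $\sum_e w(e)|e\cap A|=a$, and the edges with $|e\cap A|\ge2$ have total weight at most $a^2\delta$. So $\cH_A$ has total weight $a-O(\delta)$, and all but $O(\delta)$ of it is on edges with
\[ |A\cup e|=a+|e|-1. \]
Next give each pair $(e,e')\in\cH_A\times\cH_A$ the weight $w(e)w(e')$, for a total of $a^2-O(\delta)$. For fixed $e$, the edges $e'\in\cH_A$ that meet $e\setminus A$ have total weight at most $ar\delta$. So all but $O(\delta)$ of the weight is on pairs with
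\[ |A\cup e\cup e'|=a+|e|+|e'|-2. \]
The factors $p^{1-|e|}$ are at most $p^{-r}=O(1)$. Hence the induction hypothesis, for sets of size at most $a+2r$, gives $\E[X_A]=p^a+o(1)$ and
\begin{align*}
\E[X_AZ]&=\sum_{e\in\cH_A}w(e)\,p^{1-|e|}\,\pr(A\cup e\subseteq U_j)=ap^a+o(1),\\
\E[X_AZ^2]&=\sum_{e,e'\in\cH_A}w(e)w(e')\,p^{2-|e|-|e'|}\,\pr(A\cup e\cup e'\subseteq U_j)=a^2p^a+o(1).
\end{align*}
It follows that $\E[X_A(Z-a)^2]=o(1)$, and so $\E[X_A|Z-a|]=o(1)$ by the Cauchy--Schwarz inequality. Since $|\exp(-\eta Z)-\exp(-\eta a)|\le|Z-a|$, the expectation in~\eqref{eq:step} equals $p^a\exp(-\eta a)+o(1)=p_{j+1}^{\,a}+o(1)$. This proves~\eqref{eq:indep}.

Now take $\delta$ small. By~\eqref{eq:indep} and the inequality $1-\exp(-y)\le y$, an edge $e$ is selected with probability at most
\[
\sum_{j<J}\eta\,w(e)\,p_j^{1-|e|}\,\pr(e\subseteq U_j)=w(e)\Big(\eta\sum_{j<J}p_j+o(1)\Big)\le(1+2\eta)\,w(e),
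\]
because $\eta\sum_jp_j\le\eta/(1-\exp(-\eta))\le1+\eta$. Let $D_v$ be the number of selected edges containing $v$. Then $\E[D_v]\le1+2\eta$, and $\pr(D_v=0)=\pr(v\in U_J)\le2\eta$ by~\eqref{eq:indep}. Therefore
\[
\E\big[\max\{D_v-1,0\}\big]=\E[D_v]-1+\pr(D_v=0)\le4\eta .
\]

List the selected edges in any order, and discard each one that meets an earlier one. The rest form a matching $M$ with $\pr(e\in M)\le(1+\ep)w(e)$. A discarded edge fails to be the first selected edge at one of its vertices, so at most $\sum_v\max\{D_v-1,0\}$ edges are discarded. The expected number of vertices not covered by $M$ is thus at most $(2\eta+4r\eta)|V|\le\ep|V|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}

Combining fractional matchings of many small induced subhypergraphs is a known way to make pair weights small. It was used for vertex-disjoint matchings by Alon, Frankl, Huang, R\"odl, Ruci\'nski, and Sudakov~\cite{AFHRRS}, and, in a form closer to ours, by Keevash and Michaeli~\cite{KM}. We apply it with $t$-cliques as the objects to be matched.

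\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $\delta$ be given by Lemma~\ref{lem:nibble} for $r=\binom mt$ and $\ep/2$. Choose $n_0>m$ with $(m-t)/(n_0-t)\le\delta$.

We define a hypergraph $\cH$ on $V=\K_t(G)$, whose edges we call \emph{blocks}. For decompositions, a block is the set $\binom Kt$ of all $t$-subsets of a clique $K$ with $t\le|K|\le m$, and it costs $c_{|K|}$. For covers, a block is any nonempty subset $e$ of such a set, and it costs the least $c_{|K|}$ among these cliques $K$ with $e\subseteq\binom Kt$. In both cases blocks have size at most $r$, and singletons are blocks of cost at most $c_t$. A partition of $V$ into blocks yields a decomposition, respectively a cover, of no greater cost.

For an $m$-set $S\subseteq V(G)$, let $\phi(S)$ denote $\CD^*_t(G[S],\bc)$, respectively $\CC^*_t(G[S],\bc)$. Note that $\phi(S)\le c_t\binom mt$. There is a nonnegative weighting $w_S$ of the blocks contained in $\K_t(G[S])$ that costs at most $\phi(S)$ and gives every $T\in\K_t(G[S])$ total weight exactly $1$. For decompositions this is the definition of $\phi(S)$. For covers, start with an optimal fractional cover, and for each $T$ in turn move the surplus weight from blocks $e\ni T$ to $e\setminus\{T\}$, dropping it if this set is empty. This neither raises the cost nor changes the total weight at any other $t$-clique.

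Extend each $w_S$ by zero to all blocks, and average:
\[
w=\binom{n-t}{m-t}^{-1}\sum_{|S|=m}w_S .
\]
Each $T\in V$ lies in exactly $\binom{n-t}{m-t}$ sets $S$, so $\sum_{e\ni T}w(e)=1$. Any other $T'\in V$ has a vertex outside $T$, so at most a proportion $(m-t)/(n-t)$ of these sets contain $T'$ as well. Each of them contributes at most $1$ to $\sum_S\sum_{e\ni T,T'}w_S(e)$, and no other set contributes. Hence
\[ \sum_{e\ni T,T'}w(e)\le\frac{m-t}{n-t}\le\delta, \]
and $w$ satisfies~\eqref{eq:hyp}. Its cost is at most
\[
W:=\binom{n-t}{m-t}^{-1}\sum_{|S|=m}\phi(S)=\frac{\binom nt}{\binom mt}\,\E[\phi(S)]\le c_t\binom nt .
\]

Take the random matching of Lemma~\ref{lem:nibble}, and complete it to a partition of $V$ by adding singletons. The expected cost of this partition is at most
\[
\Big(1+\frac\ep2\Big)W+\frac\ep2\,c_t|V|\le W+\ep c_t\binom nt .
\]
Some outcome costs no more than this, and dividing by $\binom nt$ proves the theorem.
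\end{proof}

\paragraph{Remark.} The other cost vectors treated in~\cite[Theorem 1.8]{BHKNW} need no further work. For covers, the hypothesis there is $c_{i+1}-c_i\le c_t$ for all $i\ge t$. For edge decompositions, it is that $(c_i)_{i\ge1}$ is nonnegative and concave, which gives $c_{i+1}-c_i\le c_2-c_1\le c_2$. In either case $c_i\le c_t(i-t+1)$. Our bounds for the costs $i-t+1$ therefore give the fractional bound $c_t\pi_t(n)$ and the integer bound $(1+o(1))c_t\pi_t(n)$ for all these vectors.

\end{document}
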